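\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\Supp}{supp}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
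\newcommand{\nf}{\mathfrak{n}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Dm}{{\mathcal{D}}}
\newcommand{\Hm}{{\mathcal{H}}}
\newcommand{\Mm}{{\mathcal{M}}}
\newcommand{\Nm}{{\mathcal{N}}}
\newcommand{\Sm}{{\mathcal{S}}}
\newcommand{\Vm}{{\mathcal{V}}}
\newcommand{\Dmt}{{\widetilde{\Dm}}}
\newcommand{\Dt}{{\widetilde{D}}}
\newcommand{\Ht}{{\widetilde{H}}}
\newcommand{\Mmt}{{\widetilde{\Mm}}}
\newcommand{\rhot}{{\widetilde{\rho}}}
\newcommand{\Sigmat}{{\widetilde{\Sigma}}}
\newcommand{\Sigmab}{{\overline{\Sigma}}}
\newcommand{\Smt}{{\widetilde{\Sm}}}
\newcommand{\St}{{\widetilde{S}}}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title{A Direct Proof of the Containment Theorem for Spherical Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hofscheier showed that the subgroups containing a spherical subgroup $H$ of a connected reductive group $G$ correspond to so-called distinguished pairs. His argument rests on the classification of spherical subgroups and on the theorems of Knop and Losev about their normalizers. We give a shorter proof which quotes none of these results. The required automorphisms of $G/H$ are obtained from elements of a maximal torus by moving the base point.
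\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The ground field is $\C$, and subgroups of algebraic groups are understood to be closed.

Let $B$ be a Borel subgroup of a connected reductive group $G$, and let $H \subseteq G$ be a \emph{spherical} subgroup, so that $G/H$ contains an open $B$-orbit. We write $\Hm_H$ for the set of subgroups $\Ht$ with $H \subseteq \Ht \subseteq G$. Knop \cite[Section 4]{Knop:LV} described those $\Ht$ for which $\Ht/H$ is connected, and Hofscheier \cite{Hofscheier} extended this description to all of $\Hm_H$.

The difficulty in this extension is to produce enough subgroups in which $H$ has finite index. In \cite{Hofscheier} they are obtained, up to conjugation, from the solution of the Luna conjecture \cite{Luna:TypeA,Losev:Unique,BP:Primitive,CF:Wonderful}. To place them above $H$, one then needs the description of normalizers due to Knop \cite{Knop:Auto} and Losev \cite{Losev:Unique}, a study of the pullback of each type of color, and an extension of Luna's results on $(B \times H)$-semi-invariants. In this note, we construct these subgroups directly. Hofscheier's application to the identity component of $H$ has already been given a direct treatment by Knop \cite{Knop:Fundamental}, and we do not return to it.

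\subsection{Preliminaries}
\label{sec:prelim}

Our notation is that of \cite{Hofscheier}. Choose a maximal torus $T \subseteq B$. Let $R$ be the root system, $S$ the set of simple roots, and $\X(R)$ the root lattice.

The weights of the $B$-eigenvectors in $\C(G/H)$ form a lattice $\Mm$, with dual $\Nm$. For $\chi \in \Mm$ the eigenvector $f_\chi$ is unique up to a scalar. Evaluating valuations on the $f_\chi$ identifies the $G$-invariant $\Q$-valued valuations with a cone $\Vm \subseteq \Nm_\Q$. The set $\Sigma$ of \emph{spherical roots} consists of the primitive ray generators in $\Mm$ of $-\Vm^\vee$.

The $B$-stable prime divisors of $G/H$ are the \emph{colors}. They form a finite set $\Dm$, and their valuations give a map $\rho \colon \Dm \to \Nm$. For $\alpha \in S$, let $\Dm(\alpha)$ be the set of colors which are not stable under the minimal parabolic subgroup $P_\alpha \supseteq B$. Put $S^p \coloneqq \set{\alpha \in S : \Dm(\alpha) = \emptyset}$ and $\Dm^a \coloneqq \bigcup_{\alpha \in \Sigma \cap S} \Dm(\alpha)$. The \emph{Luna datum} of $H$ is $\Sm \coloneqq (\Mm, \Sigma, S^p, \Dm^a)$, where $\Dm^a$ is regarded as an abstract set with the map $\rho$.

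The invariants of $\Ht \in \Hm_H$ carry a tilde, and those of $H_0 \in \Hm_H$ an index $0$. We have $\Mmt \subseteq \Mm$, and we denote by $\Dm_\Ht \subseteq \Dm$ the set of colors whose image in $G/\Ht$ is dense. A \emph{colored subspace} is a pair $(\Nm^1_\Q, \Dm^1)$ consisting of a subset $\Dm^1 \subseteq \Dm$ and a subspace $\Nm^1_\Q \subseteq \Nm_\Q$ which is generated as a cone by $\rho(\Dm^1)$ and $\Vm \cap \Nm^1_\Q$.

\begin{thm}[{\cite[Section 4]{Knop:LV}, see also \cite[Section 3.4]{Losev:Unique}}]
  \label{thm:knop}
  The map $H_0 \mapsto (\Mm_0^\perp, \Dm_{H_0})$ is a bijection from the set of $H_0 \in \Hm_H$ with $H_0/H$ connected onto the set of colored subspaces. For such $H_0$, the lattice $\Mm_0$ is saturated in $\Mm$.
\end{thm}

We number the simple roots in the support $\Supp(\gamma) \subseteq S$ of a weight $\gamma$ as in Bourbaki. The set $\Sigma^+$ of \emph{distinguished roots} (see \cite[Definition 4.1.1]{Losev:Unique}) consists of the $\gamma \in \Sigma$ of the following three kinds:
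\begin{enumerate}
\item[(D1)] $\gamma \in S$, and the two colors in $\Dm(\gamma)$ have the same image under $\rho$;
\item[(D2)] $\gamma = \alpha_1 + \dots + \alpha_r$ with support of type $\mathsf{B}_r$, $r \ge 2$, and $\alpha_2, \dots, \alpha_r \in S^p$;
\item[(D3)] $\gamma = 2\alpha_1 + \alpha_2$ with support of type $\mathsf{G}_2$.
\end{enumerate}
In \cite{Hofscheier}, the last two kinds are described as the $\gamma \in \X(R) \setminus S$ whose double is a spherical root of $G$ compatible with $S^p$. By \cite[Table 1]{Hofscheier} this is the same condition.

\subsection{Main Results}
\label{sec:main-res}

\begin{defn}[{\cite[Definition 1.1]{Hofscheier}}]
  \label{def:pair}
  Let $\Mmt \subseteq \Mm$ be a sublattice, let $\Sigmat$ be the set of primitive ray generators in $\Mmt$ of $\cone(\Sigma) \cap \Mmt_\Q$, and let $\Dm^1 \subseteq \Dm$. The pair $(\Mmt, \Dm^1)$ is \emph{distinguished} if $(\Mmt^\perp, \Dm^1)$ is a colored subspace and the associated subgroup $H_0$ satisfies
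  \[
    \tfrac{1}{2} (\Sigmat \setminus \Sigma_0) \subseteq \Sigma_0^+ \cup (\Sigma_0 \setminus \X(R)) .
  \]
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{Hofscheier}}]
  \label{thm:main}
  The map $\Ht \mapsto (\Mmt, \Dm_\Ht)$ is a bijection from $\Hm_H$ onto the set of distinguished pairs.
\end{thm}

Our proof uses Theorem \ref{thm:knop}, which already enters Definition \ref{def:pair}, and the standard facts collected in Section \ref{sec:generalities}. The only classification among them is the list of spherical roots, which comes from the varieties of rank one.

We also obtain Hofscheier's reformulation in terms of Luna data. To attach a conjugacy class to a datum, one needs Losev's uniqueness theorem \cite[Theorem 1]{Losev:Unique}: spherical subgroups with the same Luna datum are conjugate. We use it for this purpose only.

\begin{defn}[{\cite[Definition 1.3]{Hofscheier}}]
  \label{def:subdatum}
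  The \emph{subdata} $\Smt \preceq \Sm$ are the quadruples $(\Mmt, \Sigmat, \St^p, \Dmt^a)$ obtained from distinguished pairs $(\Mmt, \Dm^1)$ by the following rules:
  \begin{enumerate}
  \item $\Sigmat$ is as in Definition \ref{def:pair};
  \item $\St^p = \set{\alpha \in S : \Dm(\alpha) \subseteq \Dm^1}$;
  \item $\Dmt^a = \bigcup_{\alpha \in \Sigmat \cap S} (\Dm^a \cap \Dm(\alpha))$, with the map $D \mapsto \rho(D)|_\Mmt$.
  \end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{Hofscheier}}]
  \label{thm:subdata}
  Taking Luna data gives an order-reversing bijection from $\Hm_H$ modulo conjugation onto the set of subdata of $\Sm$.
\end{thm}

\subsection{Organization of the Paper}
\label{sec:orga}

Section \ref{sec:generalities} contains the background material. In Section \ref{sec:proof}, we deduce both theorems from a single statement on automorphisms, Theorem \ref{thm:auto}. This statement is part of the description of normalizers which \cite{Hofscheier} takes as known, so a reader who grants the same may stop there. In Section \ref{sec:auto}, we prove it by elementary representation theory.

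\section{Generalities}
\label{sec:generalities}

\subsection{Colors and Spherical Roots}

The open $B$-orbit in $G/H$ is affine, so its complement is the union of the colors. Its stabilizer $P$ is the parabolic subgroup corresponding to $S^p$. We use the local structure theorem in the following form.

\begin{prop}[{\cite{BLV}, \cite[Section 2]{Knop:Asymptotic}}]
  \label{prop:lst}
  On the open $B$-orbit, the common level sets of the functions $f_\chi$, $\chi \in \Mm$, are the orbits of the unipotent radical of $P$.
\end{prop}

\begin{prop}[{\cite{Luna:GC}, see also \cite{Knop:Localization} and \cite[Section 30]{Timashev}}]
  \label{prop:types}
  Every $\alpha \in S$ is of one of the following types.
  \begin{enumerate}
  \item[($p$)] $\alpha \in S^p$. Then $\check{\alpha}|_\Mm = 0$.
  \item[($a$)] $\alpha \in \Sigma$. Then $\Dm(\alpha)$ has two elements $D^\pm$, and $\rho(D^+) + \rho(D^-) = \check{\alpha}|_\Mm$, $\langle \rho(D^\pm), \alpha \rangle = 1$.
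  \item[($2a$)] $2\alpha \in \Sigma$. Then $\Dm(\alpha) = \set{D}$ and $2\rho(D) = \check{\alpha}|_\Mm$.
  \item[($b$)] None of the above. Then $\Dm(\alpha) = \set{D}$ and $\rho(D) = \check{\alpha}|_\Mm$.
  \end{enumerate}
  If $\Dm(\alpha)$ meets $\Dm(\beta)$, then $\alpha$ and $\beta$ have the same type.
\end{prop}

\begin{prop}[{\cite{Akhiezer,Brion:Rank1}, see also \cite[Section 30]{Timashev}}]
  \label{prop:table}
  Every $\gamma \in \Sigma$ appears in Table \ref{tab:sr}. If $\gamma = 2(\alpha_1 + \dots + \alpha_r)$ has support of type $\mathsf{B}_r$, then $\alpha_2, \dots, \alpha_r \in S^p$.
\end{prop}

\begin{table}[!ht]
  \centering
  \begin{tabular}{@{}llll@{}}
    \toprule
    $\Supp(\gamma)$ & $\gamma/c$ & $\gamma/c$ as a weight & $c$ \\
    \midrule
    $\mathsf{A}_1$ & $\alpha_1$ & $2\omega_1$ & $1, 2$ \\
    $\mathsf{A}_1 \times \mathsf{A}_1$ & $\alpha_1 + \alpha_1'$ & $2\omega_1 + 2\omega_1'$ & $1/2, 1$ \\
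    $\mathsf{A}_r$, $r \ge 2$ & $\alpha_1 + \dots + \alpha_r$ & $\omega_1 + \omega_r$ & $1$ \\
    $\mathsf{A}_3$ & $\alpha_1 + 2\alpha_2 + \alpha_3$ & $2\omega_2$ & $1/2, 1$ \\
    $\mathsf{B}_r$, $r \ge 2$ & $\alpha_1 + \dots + \alpha_r$ & $\omega_1$ & $1, 2$ \\
    $\mathsf{B}_3$ & $\alpha_1 + 2\alpha_2 + 3\alpha_3$ & $2\omega_3$ & $1/2, 1$ \\
    $\mathsf{C}_r$, $r \ge 3$ & $\alpha_1 + 2\alpha_2 + \dots + 2\alpha_{r-1} + \alpha_r$ & $\omega_2$ & $1$ \\
    $\mathsf{D}_r$, $r \ge 4$ & $2\alpha_1 + \dots + 2\alpha_{r-2} + \alpha_{r-1} + \alpha_r$ & $2\omega_1$ & $1/2, 1$ \\
    $\mathsf{F}_4$ & $\alpha_1 + 2\alpha_2 + 3\alpha_3 + 2\alpha_4$ & $\omega_4$ & $1$ \\
    $\mathsf{G}_2$ & $2\alpha_1 + \alpha_2$ & $\omega_1$ & $1, 2$ \\
    $\mathsf{G}_2$ & $\alpha_1 + \alpha_2$ & $\omega_2 - \omega_1$ & $1$ \\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{The possible spherical roots $\gamma$. The $\omega_i$ are the fundamental weights of the root system with basis $\Supp(\gamma)$.}
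  \label{tab:sr}
\end{table}

\subsection{Equivariant Morphisms}

The group $\Aut^G(G/H) \cong N_G(H)/H$ acts on each $f_\chi$ by scalars. This defines a homomorphism $\kappa \colon \Aut^G(G/H) \to \Hom(\Mm, \C^\times)$.

\begin{prop}[{\cite[Section 5]{BrionPauer}, \cite[Theorem 6.1]{Knop:LV}}]
  \label{prop:kappa}
  The homomorphism $\kappa$ is injective. In particular, $N_G(H)/H$ is abelian.
\end{prop}

The next statement is all we need about the behavior of colors under morphisms.

\begin{prop}
  \label{prop:datum}
  Let $\Ht \in \Hm_H$ and $\Dm^1 \coloneqq \Dm_\Ht$. There is a surjection $\Dm \setminus \Dm^1 \to \Dmt$, $D \mapsto \Dt$, such that $\rhot(\Dt) = \rho(D)|_\Mmt$, and such that $\Dt \in \Dmt(\alpha)$ if and only if $D \in \Dm(\alpha)$. The Luna datum of $\Ht$ is given by the rules {\upshape(1)--(3)} of Definition \ref{def:subdatum}.
\end{prop}
\begin{proof}
  The map $\psi \colon G/H \to G/\Ht$ is smooth and surjective. Hence the colors outside $\Dm^1$ are the irreducible components of the preimages of the colors of $G/\Ht$, and we put $\Dt \coloneqq \overline{\psi(D)}$. These preimages are reduced, which gives $\rhot(\Dt) = \rho(D)|_\Mmt$. As $P_\alpha$ is connected, it stabilizes $D$ if and only if it stabilizes $\Dt$. This proves the first assertion and (2).

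  The cone $\Vm$ maps onto $\widetilde{\Vm}$ (see \cite[Section 4]{Knop:LV}), and dualizing gives (1). If $\alpha \in \Sigmat \cap S$, then $|\Dmt(\alpha)| = 2$. By Proposition \ref{prop:types}, it follows that $\alpha \in \Sigma$ and that $\Dm(\alpha)$ is mapped bijectively onto $\Dmt(\alpha)$. Since colors with the same image lie in the same sets $\Dm(\alpha)$, we get (3).
\end{proof}

\section{Proof of the Main Theorems}
\label{sec:proof}

For $\gamma \in \Sigma$, put $\bar{\gamma} \coloneqq 2\gamma$ if $\gamma \in \Sigma^+$ or $\gamma \notin \X(R)$, and $\bar{\gamma} \coloneqq \gamma$ otherwise. Let $\Sigmab$ be the set of all $\bar{\gamma}$. The following result is due to Knop \cite[Corollary 6.5]{Knop:Auto} and Losev \cite[Theorem 2]{Losev:Unique}. We give an independent proof in Section \ref{sec:auto}.

\begin{thm}
  \label{thm:auto}
  Every homomorphism $\Mm \to \C^\times$ which is trivial on $\Sigmab$ lies in the image of $\kappa$.
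\end{thm}

Let $\Hm_H^{\mathsf{f}}$ be the set of $\Ht \in \Hm_H$ with $\Ht/H$ finite. We describe it by the duality between finite groups of automorphisms and sublattices, which is also used in \cite[Section 3.1]{Losev:Unique} and \cite{Knop:Fundamental}.

\begin{prop}
  \label{prop:finite}
  The map $\Ht \mapsto \Mmt$ is a bijection from $\Hm_H^{\mathsf{f}}$ onto the set of sublattices of finite index in $\Mm$ which contain $\Sigmab$.
\end{prop}
\begin{proof}
  Let $\Ht \in \Hm_H^{\mathsf{f}}$. Then $\Ht$ normalizes the spherical subgroup $\Ht^\circ = H^\circ$. Since $N_G(H^\circ)/H^\circ$ is abelian, $\Ht$ normalizes $H$. Thus $\Ht \mapsto \Gamma \coloneqq \Ht/H$ identifies $\Hm_H^{\mathsf{f}}$ with the set of finite subgroups of $\Aut^G(G/H)$. As $\C(G/\Ht) = \C(G/H)^\Gamma$, the lattice $\Mmt$ is the annihilator of $\kappa(\Gamma)$. So it has finite index, and $\kappa(\Gamma) = \Hom(\Mm/\Mmt, \C^\times)$. Our map is therefore injective, and by Theorem \ref{thm:auto} every sublattice of finite index containing $\Sigmab$ lies in its image.

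  It remains to check that $\bar{\gamma} \in \Mmt$ for $\gamma \in \Sigma$. We have $\Dm_\Ht = \emptyset$, so Proposition \ref{prop:datum} shows that $\St^p = S^p$ and that $k\gamma \in \Sigmat$ for some integer $k \ge 1$. Suppose $k > 1$. By Proposition \ref{prop:table}, applied to $H$ and to $\Ht$, we have $k = 2$, and $\gamma$ lies outside $\X(R)$, is of kind (D2) or (D3), or is a simple root. In the last case $\Dmt(\gamma)$ has one element, so the two forms $\rho(D)$, $D \in \Dm(\gamma)$, agree on $\Mmt$ and hence on $\Mm$. In all cases $\bar{\gamma} = 2\gamma \in \Mmt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  As in \cite{Hofscheier}, we use that for $\Ht \in \Hm_H$ the group $H_0 \coloneqq H\Ht^\circ$ is the only intermediate subgroup with $H_0/H$ connected and $\Ht/H_0$ finite. The map $G/H_0 \to G/\Ht$ is finite, so $(\Mmt^\perp, \Dm_\Ht)$ is the colored subspace of $H_0$.

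  Now fix a colored subspace $(\Nm^1_\Q, \Dm^1)$, and let $H_0$ be the subgroup given by Theorem \ref{thm:knop}. We have to show that $\Ht \mapsto \Mmt$ is a bijection from $\Hm_{H_0}^{\mathsf{f}}$ onto the set of $\Mmt \subseteq \Mm$ such that $\Mmt^\perp = \Nm^1_\Q$ and $(\Mmt, \Dm^1)$ is distinguished. The first condition says that $\Mmt$ is a sublattice of finite index in $\Mm_0$. Then $\Sigmat = \set{k_\gamma \gamma : \gamma \in \Sigma_0}$, where $k_\gamma$ is the order of $\gamma$ in $\Mm_0/\Mmt$. The second condition says that, for each $\gamma$, either $k_\gamma = 1$, or $k_\gamma = 2$ and $\gamma \in \Sigma_0^+ \cup (\Sigma_0 \setminus \X(R))$. This is equivalent to $\Sigmab_0 \subseteq \Mmt$, and we conclude by Proposition \ref{prop:finite} for $H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subdata}]
  By Theorem \ref{thm:main} and Proposition \ref{prop:datum}, the subdata of $\Sm$ are exactly the Luna data of the members of $\Hm_H$. The uniqueness theorem gives the bijection. Let $H_1, H_2 \in \Hm_H$ have Luna data $\Sm_1, \Sm_2$. The same argument, with $H_1$ in place of $H$, shows that $\Sm_2 \preceq \Sm_1$ if and only if a conjugate of $H_2$ contains $H_1$.
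\end{proof}

\section{Construction of Automorphisms}
\label{sec:auto}

We now prove Theorem \ref{thm:auto}. We encode $H$ in a vector $x$ of a $G$-module and remove unwanted weight components of $x$, starting from the lowest one, by moving the base point.

The method is an elementary version of the tangent space computations for the moduli scheme of Alexeev and Brion \cite{AB} in \cite{BCF,CF:Wonderful,BVS,ACF}. The twisted torus action and the condition in Lemma \ref{lem:cocycle} come from that setting, and commutator identities like \eqref{eq:commutator} go back to Brion \cite{Brion:GenEspSym}. The closest work is that of Avdeev and Cupit-Foutou \cite{ACF}, who derive Losev's part of Theorem \ref{thm:auto} for affine varieties from Knop's part and a complete description of the tangent space. Taking one simple module for each color allows us to do without both.

\subsection{The Vector of a Spherical Subgroup}

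After passing to a finite cover, $G$ is the product of a simply connected semisimple group and a torus $C$. Then $\C[G]$ is factorial, and its units are the nonzero scalar multiples of the characters of $C$. We choose the base point of $G/H$ in the open $B$-orbit.

Let $\alpha \in \Sigma^+ \cap S$ and $\Dm(\alpha) = \set{D^+, D^-}$, so that $\rho(D^\pm) = \frac{1}{2}\check{\alpha}|_\Mm$. If one of these colors lies in $\Dm(\beta)$, then $\langle \check{\alpha}, \beta \rangle = 2$ by Proposition \ref{prop:types}, and so $\beta = \alpha$. Let $I$ be the set of divisors obtained from $\Dm$ by replacing every such pair with the single divisor $D^+ + D^-$. For $i \in I$, let $\rho_i$ be the common value of $\rho$ on the components of $i$.

The preimage of $i$ in $G$ has a unique $C$-invariant equation $f_i$ with $f_i(1) = 1$. By uniqueness, $f_i$ is an eigenvector of $H$ acting on the right, and an eigenvector of $B$, say of weight $\lambda_i$, acting on the left. Comparing divisors on $G$, we get
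\begin{equation}
  \label{eq:product}
  f_\chi \in \C[G]^\times \cdot \prod_{i \in I} f_i^{\langle \rho_i, \chi \rangle} \qquad \text{for all } \chi \in \Mm .
\end{equation}

Let $V_i^* \subseteq \C[G]$ be the simple module spanned by the left translates of $f_i$, and let $x_i \in V_i$ be evaluation at $1$. Then $x_i$ is an $H$-eigenvector and $f_i(g) = \langle g x_i, f_i \rangle$. We grade $V \coloneqq \bigoplus_i V_i$ by giving degree $\eta$ to the vectors of weight $\eta - \lambda_i$ in $V_i$. Every degree is a sum of simple roots, and $\hgt(\eta)$ denotes the number of summands. Write
\[
  x \coloneqq \sum_{i} x_i = \sum_\eta x(\eta), \qquad v \coloneqq x(0) .
\]
The component $v_i \in V_i$ of $v$ is a nonzero lowest weight vector. For $t \in T$, let $\hat{t}$ be the operator which multiplies vectors of degree $\eta$ by $\eta(t)$. On $V_i$ it equals $\lambda_i(t)\, t$.

\begin{lemma}
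  \label{lem:fixed}
  If $\hat{t}x = x$, then $t$ normalizes $H$, and right translation by $t$ multiplies each $f_\chi$ by $\chi(t)^{-1}$.
\end{lemma}
\begin{proof}
  Each $f_i$ is an eigenvector of the right translation by $t$. By \eqref{eq:product} so is $f_\chi$, with eigenvalue $f_\chi(t)/f_\chi(1) = \chi(t)^{-1}$. Put $f \coloneqq \prod_i f_i$ and $E_k \coloneqq \C[G] \cap f^k \C(G/H)$. As a $G$-module, $E_k$ is generated by its $B$-eigenvectors, which are of the form $f^k f_\chi$. Hence right translation by $t$ preserves $E_k$. The union of the spaces $f^{-k}E_k$ is the coordinate ring of the open $B$-orbit. So right translation by $t$ preserves $\C(G/H) = \C(G)^H$, which means that $t$ normalizes $H$.
\end{proof}

\begin{example}
  Let $H$ be a maximal torus of $G = \mathrm{SL}_2$. Then $\Sigma = \Sigma^+ = \set{\alpha}$, and $I$ has one element. The vector $x$ is a polynomial $z^2 + bz + c$, whose terms have degrees $0$, $\alpha$, $2\alpha$. The unipotent radical of $B$ translates $z$. After completing the square, $x$ is fixed by $\hat{t}$ when $\alpha(t) = -1$, and we obtain the nontrivial element of $N_G(H)/H$.
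\end{example}

Choose root vectors with $[e_\delta, e_{-\delta}] = \check{\delta}$, and put $e_\eta \coloneqq 0$ if $\eta$ is not a root. Fix an invariant form on $\gf$ which induces a scalar product $(\cdot, \cdot)$ on the weights. For a sum $\eta$ of simple roots, put
\[
  I(\eta) \coloneqq \set{i \in I : (\eta, \lambda_i) \neq 0} = \bigcup_{\alpha \in \Supp(\eta)} I(\alpha) .
\]
For $\alpha \in S$, the set $I(\alpha)$ consists of the divisors in $I$ which are not $P_\alpha$-stable. So Proposition \ref{prop:types} gives, for $\alpha, \beta \in S$,
\begin{equation}
  \label{eq:nested}
  \emptyset \neq I(\alpha) \subseteq I(\beta) \quad \Longrightarrow \quad \check{\alpha}|_\Mm = \check{\beta}|_\Mm .
\end{equation}
Moreover, a positive root $\delta$ satisfies $e_\delta v = 0$ exactly when $\Supp(\delta) \subseteq S^p$. Hence $n \mapsto nv$ is injective on the Lie algebra $\nf$ of the unipotent radical of $P$.

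\subsection{Moving the Base Point}
\label{sec:moving}

Every homomorphism $\Mm \to \C^\times$ has the form $\chi \mapsto \chi(t)^{-1}$ with $t \in T$. So fix $t \in T$ with $\bar{\gamma}(t) = 1$ for all $\gamma \in \Sigma$. Call a degree $\eta$ \emph{bad} for $x$ if $\eta(t) \neq 1$ and $x(\eta) \neq 0$. Moving the base point by an element $u$ of the unipotent radical of $B$ replaces $x$ with $ux$. By Lemma \ref{lem:fixed}, it suffices to find $u$ such that $ux$ has no bad degree.

Assume that there is no such $u$. Choose the base point so that the least height $m$ of a bad degree is as large as possible and, subject to this, the number of bad degrees of height $m$ is as small as possible. Fix a bad degree $\mu$ of height $m$, and put $y \coloneqq x(\mu)$, with components $y_i \in V_i$. Applying $\exp(ce_\mu)$ adds $ce_\mu v$ to $y$ and changes no other component of $x$ of height at most $m$. Therefore
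\begin{equation}
  \label{eq:nontrivial}
  y \notin \C e_\mu v ,
\end{equation}
and we are free to \emph{adjust} $y$ by any multiple of $e_\mu v$. We shall prove that $\mu \in \lspan_\Z \Sigmab$, contradicting $\mu(t) \neq 1$.

\begin{lemma}
  \label{lem:cocycle}
  For every positive root $\delta$ with $\hgt(\delta) < m$, we have $e_{-\delta} y \in \C e_{\mu - \delta} v$.
\end{lemma}
\begin{proof}
  We first find $n \in \nf$ and an operator $\theta$ on $V$ such that $\theta - e_{-\delta}$ preserves degrees and
  \[
    (\theta + n)x = 0, \qquad \hat{t}\, \theta\, \hat{t}^{-1} = \delta(t)^{-1} \theta .
  \]
  Suppose $\delta(t) = 1$. By Proposition \ref{prop:lst}, we have $\gf = \tf + \nf + \hf$, so $e_{-\delta} + \xi + n \in \hf$ for some $\xi \in \tf$ and $n \in \nf$. This element multiplies $x_i$ by a scalar $c_i$, and we let $\theta$ be $e_{-\delta} + \xi - c_i$ on $V_i$.

  Suppose $\delta(t) \neq 1$. Then $x(\delta) = 0$, so the derivative $\langle e_{-\delta} x_i, f_i \rangle$ of $f_i$ at $1$ in the direction $e_{-\delta}$ vanishes. By \eqref{eq:product} the same holds for all $f_\chi$, and Proposition \ref{prop:lst} gives $n \in \nf$ with $e_{-\delta} + n \in \hf$. The vector $(e_{-\delta} + n)x_i$ is a multiple of $x_i$ without component of degree $0$, hence is zero. So $\theta \coloneqq e_{-\delta}$ will do.

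  Put $x' \coloneqq \hat{t}x$ and $n' \coloneqq \delta(t) \Ad(t) n$. Then $(\theta + n')x' = 0$, and thus
  \[
    (\theta + n)(x - x') = (n' - n)x' .
  \]
  Since $x - x'$ has no terms of height less than $m$, the left side has none of height less than $m - \hgt(\delta)$, and its term of degree $\mu - \delta$ is $(1 - \mu(t))\, e_{-\delta} y$. On the right side, $x'(0) = v$, and $\nf \to \nf v$ is injective and preserves degrees. So $n' - n$ has no terms of height less than $m - \hgt(\delta)$ either, and the term of degree $\mu - \delta$ on the right lies in $\C e_{\mu - \delta} v$.
\end{proof}

The next proof uses the Casimir operator in the same way as Kostant's quadratic equations for orbits of highest weight vectors.

\begin{lemma}
  \label{lem:poles}
  We have $\mu \in \Mm \cap \cone(\Sigma)$. If $j \in I(\mu)$ and $i \in I$ satisfy $e_{-\mu} y_j = 0$ and $y_i \neq 0$, then $\langle \rho_k, \mu \rangle \le 0$ for all $k \in I \setminus \set{i, j}$.
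\end{lemma}
\begin{proof}
  As $y \neq 0$, there is some $j \in I(\mu)$. If $\mu$ is a root, then $e_{-\mu} e_\mu v_j \neq 0$, so we can adjust $y$ to achieve $e_{-\mu} y_j = 0$. We may therefore assume, for both assertions, that $i$ and $j$ are as in the statement.

  Let $W \subseteq V_i \otimes V_j$ be the submodule generated by $v_i \otimes v_j$, and put $w \coloneqq y_i \otimes v_j + v_i \otimes y_j$. The $G$-equivariant operator $\Omega \coloneqq \sum_l \xi_l \otimes \xi^l$, formed with dual bases of $\gf$, acts on $W$ by the scalar $(\lambda_i, \lambda_j)$. Because $e_{-\mu} y_j = 0$, the component of $\Omega w$ in $V_i \otimes v_j$ is $(\lambda_i - \mu, \lambda_j)\, y_i \otimes v_j$. Since $(\mu, \lambda_j) \neq 0$, we get $w \notin W$. On the other hand, $e_{-\beta} w \in W$ for all $\beta \in S$. This is clear if $m = 1$ and follows from Lemma \ref{lem:cocycle} otherwise. So $w$ is a nonzero lowest weight vector modulo $W$, and there is a $B$-eigenvector $\ell \in V_i^* \otimes V_j^*$ of weight $\lambda_i + \lambda_j - \mu$ with $\ell(w) \neq 0$.

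  Let $F \in \C[G]$ be the image of $\ell$ under multiplication. If $\mu = \eta + \eta'$ with nonzero degrees $\eta, \eta'$, then one of them is nontrivial on $t$, so $x(\eta) = 0$ or $x(\eta') = 0$. Hence $F(1) = \ell(x_i \otimes x_j) = \ell(w) \neq 0$. The function $F/(f_i f_j)$ is right $H$-invariant of $B$-weight $-\mu$, and it has poles at most along $i$ and $j$. This gives $\mu \in \Mm$ and the inequalities.

  Finally, let $\nu \in \Vm$. By invariance, $g \mapsto \nu((g f_i)/f_i)$ is a homomorphism $G \to \Q$. Its image is finite because $V_i^*$ has finite dimension, so it is zero. Thus $\nu \ge 0$ on $f_i^{-1} V_i^*$, and likewise on $f_j^{-1} V_j^*$. It follows that $\langle \nu, -\mu \rangle = \nu(F/(f_i f_j)) \ge 0$, so $\mu \in \cone(\Sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:auto}}

We keep the notation of Section \ref{sec:moving}. Being nonzero and of nonzero degree, $y$ is not killed by all the $e_{-\beta}$, $\beta \in S$. If $e_{-\beta} y \neq 0$, then $\mu - \beta$ is zero or a positive root by Lemma \ref{lem:cocycle}.

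\begin{lemma}
  \label{lem:ray}
  The weight $\mu$ is a positive multiple of a spherical root.
\end{lemma}
\begin{proof}
  By Lemma \ref{lem:poles}, $\mu$ is a positive combination of spherical roots, and their supports lie in $\Supp(\mu)$. So we may assume that $\Mm \cap \lspan_\Q \Supp(\mu)$ has rank at least two. The forms $\check{\alpha}|_\Mm$, $\alpha \in \Supp(\mu)$, separate the points of this lattice, so they are not all proportional. By \eqref{eq:nested},
  \begin{equation}
    \label{eq:proper}
    I(\alpha) \neq I(\mu) \qquad \text{for all } \alpha \in \Supp(\mu) .
  \end{equation}

  \emph{Step 1: Reduction to two simple roots.} Let $\beta \in S$ be such that $\delta \coloneqq \mu - \beta$ is a positive root. By Lemma \ref{lem:cocycle}, we can write $e_{-\beta} y = c\, e_\delta v$ and $e_{-\delta} y = c' e_\beta v$. Then
  \begin{equation}
    \label{eq:commutator}
    [e_{-\beta}, e_{-\delta}]\, y = c\, \check{\delta} v - c' \check{\beta} v .
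  \end{equation}
  The left side equals $e_{-\mu} y$ up to a nonzero factor. Put $Z \coloneqq \set{i \in I : e_{-\mu} y_i \neq 0}$. Comparing components in \eqref{eq:commutator}, we find:
  \begin{enumerate}
  \item[(a)] if $e_{-\beta} y = 0$, then $Z = \emptyset$ or $Z = I(\beta)$;
  \item[(b)] if $e_{-\beta} y \neq 0$, then $I(\mu) = Z \cup I(\beta)$.
  \end{enumerate}
  Case (b) occurs for some $\beta$. So $Z \neq \emptyset$ by \eqref{eq:proper}, however $y$ is adjusted. In particular, $\mu$ is a root.

  Now choose $\beta \in S$ with $\langle \check{\beta}, \mu \rangle > 0$. Then $\mu - \beta$ is a positive root, and we can adjust $y$ so that $e_{-\beta} y = 0$. Next choose $\beta' \in S$ with $e_{-\beta'} y \neq 0$. We obtain $Z = I(\beta)$ and $I(\mu) = I(\beta) \cup I(\beta')$. Pick $j \in I(\mu) \setminus I(\beta)$. Lemma \ref{lem:poles} applies to this $j$ and every $i \in I(\beta)$. If $I(\beta)$ had two elements $i, i'$, it would give $\langle \check{\beta}, \mu \rangle = \langle \rho_i + \rho_{i'}, \mu \rangle \le 0$. So $I(\beta)$ has one element. For each $\alpha \in \Supp(\mu)$ we thus have $I(\beta) \subseteq I(\alpha)$ or $I(\alpha) \subseteq I(\beta')$, and \eqref{eq:nested} yields
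  \begin{equation}
    \label{eq:three}
    \check{\alpha}|_\Mm \in \set{0, \; \check{\beta}|_\Mm, \; \check{\beta}'|_\Mm} \qquad \text{for all } \alpha \in \Supp(\mu) .
  \end{equation}
  In particular, $\check{\beta}|_\Mm$ and $\check{\beta}'|_\Mm$ are not proportional.

  \emph{Step 2: The possible roots.} Both $\mu - \beta$ and $\mu - \beta'$ are roots, and $\beta \neq \beta'$. In type $\mathsf{G}_2$ this determines $\mu$. In the other types root strings have at most three elements, so $\langle \check{\beta}', \mu \rangle \ge 0$. By \eqref{eq:three}, $\mu$ is then dominant on its support, so it is the highest root or the highest short root of the support. Up to the symmetry of $\mathsf{A}_r$, this leaves the following cases.
  \[
    \begin{array}{l|ccccc}
      \Supp(\mu) & \mathsf{A}_r \ (r \ge 2) & \mathsf{B}_r \ (r \ge 2) & \mathsf{C}_r \ (r \ge 3) & \mathsf{F}_4 & \mathsf{G}_2 \\
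      \hline
      \mu & \omega_1 + \omega_r & \omega_1 & \omega_2 & \omega_4 & \omega_2 - \omega_1 \\
      \beta, \beta' & \alpha_1, \alpha_r & \alpha_1, \alpha_r & \alpha_2, \alpha_1 & \alpha_4, \alpha_3 & \alpha_2, \alpha_1
    \end{array}
  \]
  In each case $\langle \check{\beta}, \mu \rangle = 1$ is odd. As $|I(\beta)| = 1$, the root $\beta$ must be of type $b$. Moreover, $\mu$ is orthogonal to $\Supp(\mu) \setminus \set{\beta, \beta'}$, so the value $\check{\beta}|_\Mm$ in \eqref{eq:three} is taken only for $\alpha = \beta$.

  \emph{Step 3: Comparison with Table \ref{tab:sr}.} Choose $\gamma \in \Sigma$ with $\Supp(\gamma) \subseteq \Supp(\mu)$ and $\langle \check{\beta}, \gamma \rangle > 0$. If the supports are equal, the table shows that $\gamma$ is proportional to $\mu$, and we are done.

  Otherwise some root in $\Supp(\mu) \setminus \Supp(\gamma)$ is adjacent to $\Supp(\gamma)$ and so pairs negatively with $\gamma$. By \eqref{eq:three}, $\langle \check{\beta}', \gamma \rangle < 0$. The support of $\gamma$ is not of type $\mathsf{G}_2$, so $\gamma$ is dominant on it. Hence $\beta' \notin \Supp(\gamma)$, and by \eqref{eq:three} $\gamma$ is a multiple of the fundamental weight of its support attached to $\beta$. This support is then connected, and it has $s \ge 2$ elements because $\beta$ is of type $b$. By Step 2, it is of type $\mathsf{A}_s$ or $\mathsf{C}_s$, with $\beta$ as its first simple root (the short one for $\mathsf{C}_2$). Table \ref{tab:sr} has no such entry.
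\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:auto}]
  Write $\mu = k\gamma$ with $\gamma \in \Sigma$. Since $\mu \in \Mm$ and $\gamma$ is primitive, $k$ is a positive integer. As $\mu(t) \neq 1 = \bar{\gamma}(t)$, we have $\bar{\gamma} = 2\gamma$, and $k$ is odd. Both $\mu$ and $2\gamma$ lie in $\X(R)$, hence so does $\gamma$. Therefore $\gamma \in \Sigma^+$. For $k \ge 3$ and $\gamma$ as in (D1)--(D3), none of the weights $k\gamma - \beta$, $\beta \in S$, is zero or a root. Thus $\mu = \gamma$.

  In case (D1), $I(\mu)$ has one element by the construction of $I$. So all vectors of degree $\mu$ lie in $\C e_\mu v$, contradicting \eqref{eq:nontrivial}.

  In the other two cases, there is only one $\beta \in S$ with $e_{\mu - \beta} v \neq 0$. For (D3) it is $\alpha_1$. For (D2) it is $\alpha_r$, because $\Supp(\mu - \alpha_1) \subseteq S^p$. Adjust $y$ so that $e_{-\beta} y = 0$. By Lemma \ref{lem:cocycle}, $y$ is now killed by all $e_{-\alpha}$, $\alpha \in S$. So $y = 0$, which again contradicts \eqref{eq:nontrivial}.
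\end{proof}

\begin{thebibliography}{99}

\bibitem{Akhiezer}
D.~Akhiezer, \emph{Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. \textbf{1} (1983), 49--78.

\bibitem{AB}
V.~Alexeev and M.~Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem{ACF}
R.~Avdeev and S.~Cupit-Foutou, \emph{New and old results on spherical varieties via moduli theory}, Adv. Math. \textbf{328} (2018), 1299--1352.

\bibitem{BCF}
P.~Bravi and S.~Cupit-Foutou, \emph{Equivariant deformations of the affine multicone over a flag variety}, Adv. Math. \textbf{217} (2008), 2800--2821.

\bibitem{BP:Primitive}
P.~Bravi and G.~Pezzini, \emph{Primitive wonderful varieties}, Math. Z. \textbf{282} (2016), 1067--1096.

\bibitem{BVS}
P.~Bravi and B.~Van Steirteghem, \emph{The moduli scheme of affine spherical varieties with a free weight monoid}, Int. Math. Res. Not. IMRN (2016), no.~15, 4544--4587.

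\bibitem{Brion:Rank1}
M.~Brion, \emph{On spherical varieties of rank one}, Group actions and invariant theory, CMS Conf. Proc., vol.~10, Amer. Math. Soc., 1989, 31--41.

\bibitem{Brion:GenEspSym}
M.~Brion, \emph{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra \textbf{134} (1990), 115--143.

\bibitem{BLV}
M.~Brion, D.~Luna, and Th.~Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem{BrionPauer}
M.~Brion and F.~Pauer, \emph{Valuations des espaces homog\`enes sph\'eriques}, Comment. Math. Helv. \textbf{62} (1987), 265--285.

\bibitem{CF:Wonderful}
S.~Cupit-Foutou, \emph{Wonderful varieties: a geometrical realization}, arXiv:0907.2852.

\bibitem{Hofscheier}
J.~Hofscheier, \emph{Containment relations among spherical subgroups}, arXiv:1804.00378.

\bibitem{Knop:LV}
F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, Madras, 1991, 225--249.

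\bibitem{Knop:Asymptotic}
F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem{Knop:Auto}
F.~Knop, \emph{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. \textbf{9} (1996), 153--174.

\bibitem{Knop:Localization}
F.~Knop, \emph{Localization of spherical varieties}, Algebra Number Theory \textbf{8} (2014), 703--728.

\bibitem{Knop:Fundamental}
F.~Knop, \emph{On the fundamental group of a spherical variety}, arXiv:2404.01180.

\bibitem{Losev:Unique}
I.~Losev, \emph{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. \textbf{147} (2009), 315--343.

\bibitem{Luna:GC}
D.~Luna, \emph{Grosses cellules pour les vari\'et\'es sph\'eriques}, Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser., vol.~9, Cambridge Univ. Press, 1997, 267--280.

\bibitem{Luna:TypeA}
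D.~Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

\bibitem{Timashev}
D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia of Mathematical Sciences, vol.~138, Springer, 2011.

\end{thebibliography}

\end{document}
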